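\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal neural network representation of tensor network states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We determine how large a Boltzmann machine must be in order to represent a tensor network state. If the tensors have bounded order and $K_1,\ldots,K_n$ nonzero elements, then $O(\sum_j\sqrt{K_j})$ hidden units and $O(\sum_jK_j)$ parameters suffice. The representation is exact and preserves locality. Compared with the construction of Huang and Moore, it reduces the number of hidden units per tensor quadratically and removes the logarithmic overhead in the number of parameters. Both bounds are optimal in the worst case up to constant factors, even if complex weights, all-to-all connections, and limits are allowed. The lower bound on hidden units exceeds what parameter counting gives by a factor of order $\sqrt n$. As an example, every $N$-qubit matrix product state with bond dimension $D$ is represented with $O(ND)$ hidden units, and almost every one requires $\Omega(ND/\sqrt{\log D})$.

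\end{abstract}

\section{Introduction}

Tensor networks and neural networks are two ways of compressing a many-body wave function. Since the work of Carleo and Troyer \cite{CT17}, it has been natural to ask what it costs to translate the former into the latter. Gao and Duan \cite{GD17} showed that the cost is polynomial for deep Boltzmann machines. Huang and Moore \cite{HM21} gave a more economical translation, which spends one hidden unit on each nonzero tensor element and increases the number of parameters by a logarithmic factor. To our knowledge, theirs is the best previous bound for general tensor networks.

Here we find the optimal cost. The main results are
\begin{itemize}
\item A tensor of bounded order with $K$ nonzero elements costs $O(\sqrt K)$ hidden units and $O(K)$ parameters, wherever these elements are located. This gives an exact (local) neural network representation of every (local) tensor network state (Theorem \ref{main}).
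\item Hidden units cannot be shared efficiently between tensors. A network of $n$ tensors with $K$ elements each can require $\Omega(n\sqrt K)$ hidden units, however they are connected (Theorem \ref{lower}).
\item When the order is not bounded, an overhead is unavoidable. An $l$-qubit state with $K\ge l^3$ nonzero amplitudes costs $\Theta(Kl/\log K)$ parameters and $\Theta(\sqrt{Kl/\log K})$ hidden units in the worst case (Propositions \ref{sparse} and \ref{sparselower}).
\end{itemize}
The second result does not follow from counting parameters, because a fully connected machine with $O(\sqrt{nK})$ units already has as many parameters as the tensors. We prove it by comparing higher derivatives of the two families of states. Together, the first two results show that long-range connections save at most a constant factor in the worst case.

\section{Boltzmann machines}

A Boltzmann machine is a graph whose vertices, called units, are divided into a visible set $V$ and a hidden set $H$. Unit $j$ carries a bit $s_j\in\{0,1\}$ and a field $h_j$, and edge $(j,k)$ carries a weight $w_{jk}$. Writing $s=(x,y)$ for the visible and hidden bits, the machine defines the amplitudes
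\begin{equation} \label{bm}
\psi(x)=\sum_{y\in\{0,1\}^H}e^{-E(x,y)},\quad E(s)=\sum_jh_js_j+\sum_{j<k}w_{jk}s_js_k.
\end{equation}
Using spins $\pm1$ instead of bits only redefines the fields, rescales the weights, and changes the normalization. The number of parameters is the number of units plus the number of edges.

A machine \emph{represents} a function $f$ if $\psi=cf$ for a constant $c\neq0$. A class of machines \emph{approximates} $f$ if $f$ is a limit of vectors $c\psi$, where $c\in\mathbb C$ and $\psi$ comes from a machine in the class. This is approximation to arbitrary accuracy at fixed size, as in Ref. \cite{HM21}. All our constructions are exact and use $w_{jk}\in\mathbb R$, $h_j\in\mathbb C$, which is the parameter range of that reference. All our lower bounds apply to approximation and allow $w_{jk}\in\mathbb C$.

Two operations are used throughout. Adding the energies of machines with disjoint hidden sets multiplies the functions they represent, and the machines may share visible units. Declaring a visible unit hidden sums over it. We write $[\,\cdot\,]$ for the indicator of a statement.

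\begin{lemma} \label{circuit}
Consider a Boolean circuit of $g$ NAND gates whose inputs are units of a machine. By adding $5g$ units and $O(g)$ edges, one can force $g$ of the new units to equal the outputs of the gates. That is, the sum over the other $4g$ gives a nonzero constant if all outputs are correct, and zero otherwise.
\end{lemma}

\begin{proof}
Let $s_1,s_2$ be the inputs and $s_3$ the output of a gate. For a real affine function $L(s_1,s_2,s_3)$, a hidden unit $y$ with real weights and a complex field produces the factor
\begin{equation}
\sum_{y\in\{0,1\}}(-1)^y2^{yL}=1-2^L.
\end{equation}
Use one such unit for each of the four incorrect assignments of $(s_1,s_2,s_3)$, with $L$ the Hamming distance to that assignment. The product of the four factors is nonzero exactly on the correct assignments $001,011,101,110$. These points are affinely independent, so complex fields on $s_1,s_2,s_3$ make the four nonzero values equal.
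\end{proof}

In particular, we can \emph{decode} a string $a$ of $k$ bits, i.e., compute all $2^k$ indicators $[a=a']$, with $O(2^k)$ hidden units and parameters. This follows by decoding one more bit at a time.

\section{Neural network states}

We first consider a single function $f:\{0,1\}^l\to\mathbb C$, which may be viewed as a tensor or as an unnormalized $l$-qubit state. If $f$ has $K$ nonzero values, the constructions based on restricted Boltzmann machines \cite{LB08, HM21, Cla18} use $K$ hidden units and $O(Kl)$ parameters.

For dense functions, it is better to store the values on the edges between a row decoder and a column decoder. This idea underlies the quadratization of pseudo-Boolean functions with $O(2^{l/2})$ auxiliary variables by Anthony et al. \cite{ABCG17}. We need an exact version for complex amplitudes.

\begin{lemma} \label{dense}
Any $f:\{0,1\}^l\to\mathbb C$ with at most $K$ nonzero values is represented with $O(2^{l/2})$ hidden units and $2K+O(2^{l/2})$ parameters.
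\end{lemma}

\begin{proof}
Rescale $f$ so that $|f|<1$, and split its argument as $x=(a,b)$ into parts of lengths $\lceil l/2\rceil$ and $\lfloor l/2\rfloor$. Introduce hidden bits $\sigma,\tau$ with fields that give the factor $i^\sigma(-1)^\tau$. Using Lemma \ref{circuit}, compute
\begin{equation}
u_{\sigma'a'}=[\sigma=\sigma'][a=a'][\tau=0],\quad v_{b'}=[b=b'].
\end{equation}
Join $u_{0a'}$ to $v_{b'}$ with weight $-\ln(1+\operatorname{Re}f(a',b'))$, and $u_{1a'}$ to $v_{b'}$ with weight $-\ln(1+\operatorname{Im}f(a',b'))$. These weights are real, and at most $2K$ of them are nonzero. The sum over $\sigma,\tau$ is
\begin{equation}
(1+\operatorname{Re}f(x))+i(1+\operatorname{Im}f(x))-1-i=f(x).\qedhere
\end{equation}
\end{proof}

For a sparse function, the machine must also store the positions of the nonzero values, which take up to $Kl$ bits. At one bit per edge, this would cost $Kl$ parameters. We instead store $\Omega(\log K)$ bits per edge. To read such a number, we need to multiply it by an adjustable integer, although a binary unit can use each weight only once. The next lemma solves this problem. It is an integer version of the array construction of codes with many disjoint recovery sets \cite{FVY15, AY17}.

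\begin{lemma} \label{code}
For every integer $p\ge2$, there are at most $2p^4$ vectors $g_\nu\in\mathbb Z^{p^4}$ with the following property. For each standard basis vector $e_\gamma$ and each $t\in\{0,\ldots,p-1\}$, there is a set $S(\gamma,t)$ such that
\begin{equation} \label{subset}
\sum_{\nu\in S(\gamma,t)}g_\nu=te_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Label the coordinates by points $(\alpha,\beta)$ of the grid $\{0,\ldots,p^2-1\}^2$. For $\mu=1,\ldots,p-1$, call the nonempty level sets of $\beta-\mu\alpha$ lines of slope $\mu$. There are at most $p^3$ lines of each slope. As the $g_\nu$, take the indicator vectors of all lines and the vectors $-e_\delta$ for all points $\delta$.

The lines through $\gamma$ with slopes $1,\ldots,t$ meet only at $\gamma$. Their sum is therefore $te_\gamma$ plus the indicator vector of a set of other points. Adding $-e_\delta$ for each point $\delta$ of this set gives Eq. (\ref{subset}).
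\end{proof}

\begin{proposition} \label{sparse}
Let $l\ge10$, $l^3\le K\le2^l$, and $M=Kl/\log_2K$. Any $f:\{0,1\}^l\to\mathbb C$ with at most $K$ nonzero values is represented with $O(\sqrt M)$ hidden units and $O(M)$ parameters.
\end{proposition}

\begin{proof}
Let $\kappa=\lceil\log_2K\rceil\le l$. If $\kappa<30$, then $l$ is bounded and Lemma \ref{dense} suffices. Otherwise set
\begin{equation}
d=\lfloor\kappa/30\rfloor,\quad p=2^d,\quad r=\lceil l/d\rceil.
\end{equation}
Then $r2^\kappa=O(M)$ and $r\le l\le2^{\kappa/3}$. Let $A$ be the power of two with $\sqrt{r2^\kappa}\le A<2\sqrt{r2^\kappa}$, and let $B=2^\kappa/A$. We have
\begin{equation} \label{sizes}
rB\le A=O(\sqrt M),\quad B\ge2^{\kappa/3-1}\ge2^{3\kappa/10}\ge p^9.
\end{equation}

Listing the nonzero values of $f$ and padding with zeros, write $f(x)=\sum_{k\in\{0,1\}^\kappa}f_k[x=x_k]$. Cut $x$ into $r$ blocks of at most $d$ bits, and read them as integers $z_1,\ldots,z_r\in\{0,\ldots,p-1\}$. In the same way, $x_k$ gives integers $\theta_1(k),\ldots,\theta_r(k)$. Lagrange interpolation at the points $2^0,\ldots,2^{p-1}$ provides coefficients $c(z,t)$ such that $[z=\theta]=\sum_{t=0}^{p-1}c(z,t)2^{t\theta}$ for all $z,\theta\in\{0,\ldots,p-1\}$. Hence
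\begin{equation} \label{expand}
f(x)=\sum_k\sum_{t_1,\ldots,t_r}f_k\prod_{j=1}^rc(z_j,t_j)\,2^{t_j\theta_j(k)}.
\end{equation}
We take the bits of $k,t_1,\ldots,t_r$ as hidden units and represent the factors separately. By Lemma \ref{dense}, $f_k$ costs $O(2^{\kappa/2})$ hidden units and $O(2^\kappa)$ parameters. Each $c(z_j,t_j)$ costs $O(p)$ hidden units and $O(p^2)$ parameters.

It remains to produce the factors $2^{t_j\theta_j(k)}$. Split $k=(a,b,\gamma)$ so that $a$, $b$, and $\gamma$ take $A$, $B/p^4$, and $p^4$ values, respectively. With the notation of Lemma \ref{code}, compute
\begin{equation}
u_{a'}=[a=a'],\quad v_{jb'\nu}=[b=b'][\nu\in S(\gamma,t_j)].
\end{equation}
The units $u_{a'}$ take $O(A)$ gates and are shared by all $j$. For fixed $j$, decode $(\gamma,t_j)$ into $p^5$ indicators. Each of the at most $2p^4$ bits $[\nu\in S(\gamma,t_j)]$ is a disjunction of some of them. Thus the at most $2B$ units $v_{jb'\nu}$ take $O(p^9+B)=O(B)$ gates.

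Join $u_{a'}$ to $v_{jb'\nu}$ with the real weight
\begin{equation}
-\ln2\sum_{\gamma'}g_\nu(\gamma')\,\theta_j(a',b',\gamma').
\end{equation}
Both ends of such an edge equal $1$ exactly when $a'=a$, $b'=b$, and $\nu\in S(\gamma,t_j)$. By Eq. (\ref{subset}), these edges contribute $-t_j\theta_j(k)\ln2$ to the energy, which gives the required factor.

Since $l\le rd\le rB$, Eq. (\ref{sizes}) bounds the total number of units by $O(A+rB)=O(\sqrt M)$. The last step uses at most $2ABr=O(M)$ edges, and the other steps use $O(2^\kappa+rp^2+A+rB)=O(M)$ parameters.
\end{proof}

\section{Tensor network states}

We use the setting of Ref. \cite{HM21}. A tensor network state is a nonzero multi-qubit state obtained by contracting tensors $T_1,\ldots,T_n$, each with at most $C$ indices, where $C$ is a constant. An open index is a qubit. A contracted index, or bond, may have any dimension. Let $K_j$ be the number of nonzero elements of $T_j$, and $\#_j$ the number of all its elements. On a lattice, each tensor and each unit is assigned to a site, and a network is local if its edges have bounded length.

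\begin{theorem} [Huang and Moore \cite{HM21}] \label{hm}
Any tensor network state is approximated by Boltzmann machines with $\sum_j(K_j+\log_2\#_j+O(1))$ hidden units and, to leading order, $\sum_jK_j\log_2\#_j$ parameters. Locality and translational invariance are preserved.
\end{theorem}

We improve both counts and remove the need for a limit.

\begin{theorem} \label{main}
Any tensor network state is represented exactly by a Boltzmann machine with real weights and complex fields that has
\begin{equation}
O\Big(\sum_{j=1}^n\sqrt{K_j}\Big)\textnormal{ hidden units}\quad\textnormal{and}\quad O\Big(\sum_{j=1}^nK_j\Big)\textnormal{ parameters}.
\end{equation}
The implied constants depend only on $C$. Locality and translational invariance are preserved.
\end{theorem}

\begin{proof}
Call a value of a bond index unused if, in one of the two tensors on that bond, it occurs in no nonzero element. Delete all unused values simultaneously, and repeat until none is left. This does not change the state, increase any $K_j$, or break translational invariance. We may therefore assume that every bond of $T_j$ has dimension at most $K_j$.

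Encode the indices in binary and pad with zeros. Then $T_j$ is a function of $l_j\le C(1+\log_2K_j)$ bits. If $l_j<10$, apply Lemma \ref{dense}. Otherwise apply Proposition \ref{sparse} with $K=\max\{K_j,l_j^3\}\le2^{l_j}$. Here $K=O(K_j)$ and $l_j=O(\log K)$, so $M=O(K_j)$. In both cases $T_j$ costs $O(\sqrt{K_j})$ hidden units and $O(K_j)$ parameters.

Now contract the machines as in Ref. \cite{HM21}: for each bond, identify the units that encode it in the two machines, and declare them hidden. This adds at most $\sum_jl_j=O(\sum_j\sqrt{K_j})$ hidden units and no parameters. Place the units of the $j$th machine at the site of $T_j$, and the units of a bond at one of its ends. The result is local if the tensor network is. Making the same choices for translates of a tensor preserves translational invariance.
\end{proof}

The machine can be arranged as a deep Boltzmann machine with two hidden layers. For spins $\sigma,\sigma''=\pm1$, we have
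\begin{equation}
\sum_{\sigma'=\pm1}\sigma'\Big(1+\frac{\sigma\sigma'}2\Big)\Big(1+\frac{\sigma'\sigma''}2\Big)=2\sigma[\sigma=\sigma''],\quad1+\frac{\sigma\sigma''}2=\frac12\sum_{\sigma'=\pm1}\Big(1+\frac{\sigma\sigma'}{\sqrt2}\Big)\Big(1+\frac{\sigma'\sigma''}{\sqrt2}\Big).
\end{equation}
Thus real weights and complex fields can enforce equality along a path of length two or three. Use such paths to give each unit a copy in both hidden layers, and let each original edge join copies in different layers. The extra cost is $O(1)$ per unit.

For matrix product states and projected entangled pair states, we can apply Lemma \ref{dense} directly to tensors with $2D^2$ and $2D^4$ elements, respectively.

\begin{corollary} \label{mps}
Any $N$-qubit matrix product state with bond dimension $D$ has an exact local representation with $O(ND)$ hidden units and $4ND^2+O(ND)$ parameters. For a projected entangled pair state on the square lattice, the numbers are $O(ND^2)$ and $4ND^4+O(ND^2)$.
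\end{corollary}

For comparison, the numbers obtained in Ref. \cite{HM21} for matrix product states are $2ND^2$ and $4ND^2\log_2D$ to leading order.

\section{Lower bounds}

From now on weights are complex and the graph is arbitrary. For a graph $\Gamma$ with $P$ parameters, the entries of $c\psi$ are polynomials in the $P+1$ variables $c,e^{-h_j},e^{-w_{jk}}$, of degree at most one in each. Let $Z_\Gamma$ be the Zariski closure of the set of these vectors, so that $\dim Z_\Gamma\le P+1$. Write $Z_m$ for $Z_\Gamma$ when $\Gamma$ is the complete graph on $m$ units, with the visible set fixed.

A vector approximated by machines with at most $P$ parameters lies in one of finitely many $Z_\Gamma$. A vector approximated by machines with at most $m$ units lies in $Z_m$, because isolated hidden units can be added freely.

Suppose that a family of states is the image of a polynomial map $G$ on a complex vector space. If the image is not contained in an algebraic set $Z$, then $G^{-1}(Z)$ is a proper algebraic subset and has measure zero. Thus a single member outside $Z$ shows that almost every member is outside $Z$. In particular, almost every member of a family of dimension $\Delta$ requires at least $\Delta-1$ parameters. This familiar argument (see, e.g., Ref. \cite{Mon15}) gives only $\Omega(\sqrt\Delta)$ units.

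To go further, let $F$ be a holomorphic map from a complex manifold to a finite-dimensional vector space. Its osculating space $\mathcal O_n(F,\theta)$ is the span of $F(\theta)$ and all partial derivatives of $F$ of order at most $n$ at $\theta$. It has two elementary properties. (i) By the chain rule, $\mathcal O_n(F\circ\sigma,\theta)\subseteq\mathcal O_n(F,\sigma(\theta))$ for holomorphic $\sigma$; in particular, it is independent of local coordinates. (ii) The set of $\theta$ with $\dim\mathcal O_n(F,\theta)>R$ is open. The next lemma says that a bound on this dimension survives limits.

\begin{lemma} \label{closure}
Let $F:X\to\mathbb C^d$ and $G:Y\to\mathbb C^d$ be regular maps on smooth irreducible complex varieties, and suppose that $G(Y)$ lies in the Zariski closure $Z$ of $F(X)$. If $\dim\mathcal O_n(F,\cdot)\le R$ on $X$, then $\dim\mathcal O_n(G,\cdot)\le R$ on $Y$.
\end{lemma}

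\begin{proof}
First assume that $G(y)\in F(X)$ for all $y$ in a nonempty Zariski open subset of $Y$. Then some irreducible component $W$ of $\{(x,y):F(x)=G(y)\}$ projects dominantly to $Y$. By generic smoothness \cite{Har77}, the projection is a submersion on a nonempty smooth Zariski open subset of $W$. The image of this subset contains a nonempty Zariski open subset of $Y$, and so is dense in the Euclidean topology. Near each point of the image, the projection has a holomorphic section, which gives $G=F\circ\sigma$ with $\sigma$ holomorphic. By (i), the bound holds on a dense subset of $Y$. By (ii), it holds everywhere.

In general, resolution of singularities \cite{Hir64} provides a smooth irreducible variety $\tilde Z$ and a surjective regular map $\rho:\tilde Z\to Z$. By Chevalley's theorem \cite{Har77}, $F(X)$ contains a nonempty Zariski open subset of $Z$. Hence the case already proved transfers the bound from $F$ to $\rho$. Since $\rho$ is surjective, the same case transfers it from $\rho$ to $G$.
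\end{proof}

\begin{proposition} \label{sum}
Let $G_1,\ldots,G_n$ be polynomial families of states on disjoint sets of qubits. Suppose that for each $j$, $\dim\mathcal O_1(G_j,\theta_j)\ge K\ge4$ at some point $\theta_j$. If all products $G_1(\theta_1)\otimes\cdots\otimes G_n(\theta_n)$ lie in $Z_m$, then
\begin{equation}
m\ge\frac2e\,n\sqrt K.
\end{equation}
\end{proposition}

\begin{proof}
Let $F=c\psi$ for the complete graph on $m$ units, regarded as a regular map of the nonzero complex variables $c,e^{-h_j},e^{-w_{jk}}$. Use $\ln c,h_j,w_{jk}$ as local coordinates. Differentiation with respect to one of them multiplies each term of Eq. (\ref{bm}) by $1$, $-s_j$, or $-s_js_k$. Since $s_j^2=s_j$, every derivative of order at most $n$ is, up to a sign, one of the vectors
\begin{equation}
x\mapsto c\sum_ye^{-E(x,y)}\prod_{j\in S}s_j,\quad S\subseteq V\cup H,\quad|S|\le2n.
\end{equation}
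Therefore $\dim\mathcal O_n(F,\cdot)\le\sum_{i\le2n}\binom mi$ everywhere.

Let $G$ be the product map. Differentiating at most once in each group of variables $\theta_j$ shows that
\begin{equation}
\mathcal O_n(G,(\theta_1,\ldots,\theta_n))\supseteq\mathcal O_1(G_1,\theta_1)\otimes\cdots\otimes\mathcal O_1(G_n,\theta_n).
\end{equation}
Lemma \ref{closure} now gives $K^n\le\sum_{i\le2n}\binom mi$. The sum is at most $2^m$ and $K\ge4$, so $m\ge2n$. In this range the sum is at most $(em/2n)^{2n}$, and the claim follows.
\end{proof}

\begin{theorem} \label{lower}
Let $n\ge1$ and $K=2^l\ge4$. For almost all $l$-qubit states $\phi_1,\ldots,\phi_n$, approximating $\phi_1\otimes\cdots\otimes\phi_n$ requires at least
\begin{equation}
n\Big(\frac2e\sqrt K-\log_2K\Big)\textnormal{ hidden units}\quad\textnormal{and}\quad n(K-1)\textnormal{ parameters}.
\end{equation}
Consequently, both bounds in Theorem \ref{main} are optimal up to constant factors, already for $C=3$.
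\end{theorem}

\begin{proof}
Apply Proposition \ref{sum} with each $G_j$ the identity map of $\mathbb C^K$, and subtract the $nl$ visible units. The bound on parameters holds because the product vectors form a variety of dimension $n(K-1)+1$.

To write $\phi_j$ as a tensor network, take a one-index tensor with $K$ elements, followed by a chain of three-index tensors that split off one qubit at a time. The latter have $K,K/2,\ldots,2$ nonzero elements. For the resulting network, Theorem \ref{main} gives $O(n\sqrt K)$ hidden units and $O(nK)$ parameters. These match the lower bounds for all $n$ and all $K\ge2^8$.
\end{proof}

Product states serve only as witnesses, and the bound passes to almost every member of any polynomial family that contains them. This gives lower bounds for connected networks.

\begin{corollary} \label{mpslower}
Let $D$ exceed an absolute constant. For $N\ge3\log_2D$, approximating almost any $N$-qubit matrix product state with bond dimension $D$ requires $\Omega(ND/\sqrt{\log D})$ hidden units and $\Omega(ND^2)$ parameters. For projected entangled pair states on an $L\times L$ lattice with $N=L^2$ and $L\ge12\log_2D$, the numbers are $\Omega(ND^2/\sqrt{\log D})$ and $\Omega(ND^4)$.
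\end{corollary}

\begin{proof}
Let $q=\lfloor\log_2D\rfloor$. On a block of $3q$ qubits, consider the amplitudes
\begin{equation} \label{block}
\phi(\alpha,x,\beta)=\big(B_1^{x_1}B_2^{x_2}\cdots B_q^{x_q}\big)_{\alpha\beta},\quad\alpha,x,\beta\in\{0,1\}^q,
\end{equation}
where $B_1,\ldots,B_q$ are arbitrary $2^q\times2^q$ matrices and $B_i^0$ is the identity. This is a matrix product state with bond dimension at most $2^q$, in which the first and last $q$ qubits hold the boundary indices. Every entry of every $B_i$ appears as an amplitude. Hence the $K=q4^q$ first derivatives are linearly independent.

Take a product of $n=\lfloor N/3q\rfloor$ such blocks, with any remaining qubits in the state $|0\rangle$. By Proposition \ref{sum}, some of these products require $\Omega(n\sqrt K)=\Omega(ND/\sqrt{\log D})$ units. Subtracting the $N$ visible units does not affect this estimate for large $D$. Since $\phi(0,0,0)=1$, all matrix entries are also amplitudes of the product. The family thus has dimension $nK=\Omega(ND^2)$. Both bounds pass to almost every matrix product state.

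On the square lattice, three adjacent rows can carry a matrix product state with bond dimension $4^q$. Label the rows $-1,0,1$, put its tensors at the sites $(2i,0)$, and split each bond into two wires of dimension $2^q$. One wire runs along row $0$. The other follows the path
\begin{equation}
(2i,0),\ (2i,1),\ (2i+1,1),\ (2i+1,0),\ (2i+1,-1),\ (2i+2,-1),\ (2i+2,0).
\end{equation}
No lattice edge is used twice. All other tensors transmit the wires and put their qubits in the state $|0\rangle$. The lattice then holds $n=\Omega(N/q)$ blocks of the form (\ref{block}) with $q$ replaced by $2q$. Repeat the argument with $K=2q\cdot16^q$.
\end{proof}

A local machine with at most $\eta$ units per site has $O(N\eta^2)$ parameters. Among local machines, the $O(D)$ and $O(D^2)$ units per site in Corollary \ref{mps} are therefore optimal up to constant factors. Arbitrary connections can save at most a further factor of order $\sqrt{\log D}$.

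Finally, we show that Proposition \ref{sparse} is tight. In particular, the linear parameter count of Theorem \ref{main} does not extend to tensors of unbounded order.

\begin{proposition} \label{sparselower}
Let $l$ exceed an absolute constant, $l^3\le K\le2^l$, and $M=Kl/\log_2K$. There is a function on $\{0,1\}^l$ with at most $K$ nonzero values whose approximation requires $\Omega(M)$ parameters and $\Omega(\sqrt M)$ hidden units.
\end{proposition}

\begin{proof}
Suppose that $P$ parameters suffice for all such functions. If $K\ge2^{l/2}$, then $M\le2K$. The functions supported on a fixed set of size $K$ form a linear space of dimension $K$, so $P\ge K-1=\Omega(M)$.

Now let $K<2^{l/2}$, and consider the $0/1$-valued functions with exactly $K$ ones. Their number $\binom{2^l}K$ lies between $2^{Kl/2}$ and $2^{Kl}$. Suppose that $R\ge1$ of them belong to a given $Z_\Gamma$ with at most $P$ parameters. Choose a point $x$ at which these functions do not all agree, keep the smaller of the two classes, and repeat. After at most $\log_2R\le Kl$ steps one function remains. The corresponding product of factors $f(x)$ or $1-f(x)$ is a polynomial in the values of $f$, of degree at most $Kl$, that equals $1$ on this function and $0$ on the others.

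Remove this function and start again. We obtain $R$ polynomials whose evaluation matrix is triangular with unit diagonal, so they are linearly independent on $Z_\Gamma$. They remain independent after substituting $f=c\psi$, since these vectors are Zariski dense in $Z_\Gamma$. The substitution gives polynomials of degree at most $Kl$ in each of at most $P+1$ variables. Therefore $R\le(Kl+1)^{P+1}$.

There are at most $(P+1)^{2P+1}$ graphs with at most $P$ parameters, and so
\begin{equation}
2^{Kl/2}\le(P+1)^{2P+1}(Kl+1)^{P+1}.
\end{equation}
Either $P>Kl\ge M$, or this inequality gives $3P+2\ge Kl/(2\log_2(Kl+1))=\Omega(M)$.

Thus some function requires $\Omega(M)$ parameters. A machine has at most $(|H|+l)^2$ parameters, and $l\le K^{1/3}\le M^{1/3}$. The same function therefore requires $|H|=\Omega(\sqrt M)$.
\end{proof}

Our results concern representation only. The constructions rely on cancellations in the sum over hidden units, and do not provide an efficient way to evaluate or sample the amplitudes. Two questions remain open. One is whether a nonlocal machine can actually gain the factor $\sqrt{\log D}$ that separates Corollaries \ref{mps} and \ref{mpslower}. The other is whether a bound like Theorem \ref{lower} holds at a fixed error, such as $99\%$ fidelity.

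\section*{Notes}

Saving a logarithmic factor in the size of a lookup table goes back to Lupanov \cite{Lup56}. The proof of Proposition \ref{sum} is related to the partial derivative method \cite{NW96} and to the dimension argument of Shoup and Smolensky \cite{SS96} in algebraic complexity. Osculating spaces of monomial maps are studied in Ref. \cite{Per00}. The counting in Proposition \ref{sparselower} is in the spirit of Refs. \cite{HS80, RBG01}.

Chen et al. \cite{CCX18} studied when a tensor network can be converted into a restricted Boltzmann machine. Reinhart and De les Coves \cite{RD26} compare deep and shallow machines up to polynomial overhead. We have not addressed the part of Ref. \cite{HM21} on chiral states. The question left open there, on projected entangled pair approximations with polynomial bond dimension, has been answered by Cirac and Trivedi \cite{CT26}.

\end{document}
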